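\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,shuffle}
\usepackage[margin=35mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{thm}[df]{Theorem}
\newtheorem{qu}[df]{Question}
\newtheorem{mt}{Main Theorem}
{\theoremstyle{remark}\newtheorem{rmk}[df]{Remark}}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sh}{\shuffle}
\newcommand{\Hz}{\mathfrak{H}^0}
\newcommand{\Zf}{\mathcal{Z}^f}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\fl}{\mathfrak{l}}
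\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Eder}{E_{\mathrm{der}}}
\newcommand{\Kder}{K_{\mathrm{der}}}
\newcommand{\QX}{\Q\langle X\rangle}
\newcommand{\QY}{\Q\langle Y\rangle}
\newcommand{\tl}{\widetilde}

\title{On the linear span of the extended double shuffle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we show that multiplying an extended double shuffle relation by a multiple zeta value never produces a new relation.
Namely, the $\Q$-linear span of these relations is already an ideal, so the linear and the algebraic forms of the Ihara--Kaneko--Zagier conjecture are equivalent.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{extended double shuffle relations} \cite{IKZ,Racinet} compare the two ways of expanding a product of multiple zeta values. On the space $\Hz$ of admissible words, they are the elements
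\begin{equation}\label{eq:eds}
\reg(u\sh v-u*v)\qquad(u\in\QY,\ v\in\Hz),
\end{equation}
where $\reg$ is the shuffle regularization. They are used in two ways.

The first way is \emph{linear}. One takes the span $E$ of \eqref{eq:eds} and conjectures that it contains every $\Q$-linear relation among multiple zeta values (see e.g.\ \cite[Conjecture~4.6]{Dupont}). The rank computations of \cite{IKZ,KNT,Machide} concern $E$. The second way is \emph{algebraic}. One takes the ideal $J$ generated by \eqref{eq:eds} and conjectures that the algebra $\Zf=\Hz/J$ of formal multiple zeta values embeds in $\mathbb R$ \cite[Conjecture~1]{IKZ}. Racinet's theory, and every argument that multiplies generating series, concerns $J$.

The product of a relation and a multiple zeta value is called a \emph{lifted relation} by Zhao \cite{Zhao}. It lies in $J$, but there is no formal reason for it to lie in $E$. In fact, Zhao's computations show that lifted relations do give something new for multiple polylogarithms at roots of unity, already at level $3$. For multiple zeta values the two spaces have therefore been kept apart. For example, Bachmann asks separately whether duality is a linear combination of extended double shuffle relations and whether it holds in the formal algebra \cite[Problem~2.42 and Open problem~7.2]{Bachmann}. To our knowledge, $E=J$ was known only in the weights where the rank of $E$ has been computed, that is, up to weight $22$ \cite{Machide}. We prove it in every weight.

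\begin{mt}\label{mt:1}
We have $E=J$.
\end{mt}

Thus the two conjectures are equivalent, and the rank of $E$ in each weight is determined by Racinet's Lie algebra $\dmr_0$. Together with \cite{NW}, this gives the rank predicted by Zagier's dimension conjecture up to weight $29$. We do not prove the conjectures themselves.

Main Theorem~\ref{mt:1} is deduced from a structure theorem for the derivation relations.

\begin{mt}\label{mt:2}
Let $\Kder$ be the smallest subspace of $\Hz$ that contains the derivation relations and is an ideal for both $\sh$ and $*$. Then
\[
(\Hz/\Kder,*)\cong\Zf[e_4,e_5]/(e_4,e_5)^2,
\]
where $e_4$ and $e_5$ have weights $4$ and $5$. On this algebra, $u\sh v-u*v$ is a derivation in each of $u$ and $v$.
\end{mt}

Our method comes from Anzawa's work on the adjoint double shuffle relations \cite{Anzawa}. He appends one letter to a Lie element, compares two readings of the result, and applies the reduced harmonic coproduct. The defect of the harmonic relation then lies in the kernel of a commutator, which he determines by looking at an extremal weight. We exchange the roles of the two coproducts. We put one letter in front, compare the two readings given by the harmonic antipode, and apply iterated reduced \emph{shuffle} coproducts. Lemma~\ref{lem:dmr} and the extremal weight argument of Lemma~\ref{lem:inj} take the place of his kernel computation. As in \cite{Anzawa}, we also use the derivation $D$ to recover a series from its projection to $\QY$.

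Three further ingredients come from earlier work. The series $\cM$ of Section~\ref{sec:model} generates Bouillot's multitangent functions \cite{Bouillot}, whose formal theory is due to Kawamura and Maesaka \cite{KM}. Lemma~\ref{lem:antipode} is a form of the harmonic antipode relation; for its link with the involution of Enriquez and Furusho \cite{EF}, see \cite{Ren,KM}. The series $\Phi'$ of Section~\ref{sec:model} was suggested by the first Fourier coefficient of multiple Eisenstein series \cite{GKZ}, by their derivative formula \cite{BKM}, and by the Betti harmonic coproduct (see \cite{EF}). We prove what we need from these sources.

\section{Preliminaries}

\subsection*{The shuffle coproduct}

Let $X=\{x,y\}$. We grade $\QX$ by the length of words, called the \emph{weight}, and write $\langle F\mid w\rangle$ or $F(w)$ for the coefficient of $w$ in $F$. All linear maps are extended without comment to series with coefficients in a commutative $\Q$-algebra. The coproduct $\Delta_\sh$ makes $x$ and $y$ primitive. Its antipode is $S_X$, and its transpose is the shuffle product $\sh$.

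Put $\Hz=\Q\oplus x\QX y$, and call the words in it \emph{admissible}. We have $(\QX,\sh)=\Hz[x,y]$, and $\reg:\QX\to\Hz$ is the $\sh$-homomorphism that fixes $\Hz$ and kills $x$ and $y$.

A series $F$ is \emph{normalized} if it is killed by the derivations $\partial_x$ and $\partial_y$, which delete one letter $x$ or $y$. Equivalently, $F(w)=F(\reg w)$ for all $w$. Such a series is determined by its admissible coefficients. We identify linear forms on the weight $n$ part of $\Hz$ with normalized elements of weight $n$. A group-like series without linear term is normalized. The notion does not depend on the choice of a basis of $\Q x+\Q y$.

\subsection*{The harmonic coproduct}

Put $y_k=x^{k-1}y$, so that $\QY=\Q\oplus\QX y$ is free on $Y=\{y_k\}_{k\ge1}$. We also write $(k_1,\dots,k_r)$ for $y_{k_1}\cdots y_{k_r}$. The projection $\pi_Y:\QX\to\QY$ kills the words that end with $x$. The coproduct $\Delta_*$ is the algebra homomorphism for which
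\[
\cY(t)=1+\sum_{k\ge1}y_kt^{-k}=1+(t-x)^{-1}y
\]
is group-like. Its transpose is the harmonic product $*$, and $(\QY,*)=\Hz[y]$. Put $z=x-y$. Since $\cY(t)^{-1}=1-(t-z)^{-1}y$, the antipode is given by
\begin{equation}\label{eq:Sstar}
S_*(y_k)=-z^{k-1}y.
\end{equation}

The restriction $D$ of $\partial_x$ to $\QY$ is a derivation and a coderivation of $\Delta_*$, because $D\cY=-d\cY/dt$. The anti-automorphism $\iota$ of $\QY$ with $\iota(y_k)=(-1)^ky_k$ commutes with $\Delta_*$ and satisfies $S_X(w)y=y\,\iota(w)$.

Let $\varepsilon_T$ be the algebra homomorphism $x\mapsto0$, $y\mapsto T$, and put $C_T=(\varepsilon_T\otimes\id)\circ\Delta_*$. This is an algebra homomorphism, and
\begin{equation}\label{eq:CT}
\langle C_TF\mid v\rangle=\sum_{j\ge0}T^j\langle F\mid y^j*v\rangle .
\end{equation}
We have $C_TF=\varepsilon_T(F)F$ if $F$ is group-like, and $C_TF=\varepsilon_T(F)+F$ if $F$ is primitive.

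\section{Double shuffle space and double shuffle algebra}

\subsection*{The double shuffle linear space}

For $u,v\in\Hz$, put $\delta(u,v)=u\sh v-u*v$.

\begin{df}
Let $E$ be the span of the elements \eqref{eq:eds}, and let $J$ be the ideal of $(\Hz,\sh)$ generated by $E$. Let $\Eder\subset E$ be the span of the elements $\reg(y^j*v)$ with $j\ge1$ and $v\in\Hz$.
\end{df}

The space $\Eder$ is the space of derivation relations \cite{IKZ}; the case $j=1$ is Hoffman's relation. By induction on the number of leading letters $y$, the elements $y^j*v$ with $j\ge0$ and $v\in\Hz$ span $\QY$. For $j\ge1$ and $u,v\in\Hz$, we have
\[
\reg\bigl((y^j*u)\sh v-(y^j*u)*v\bigr)=\reg(y^j*u)\sh v-\reg\bigl(y^j*(u*v)\bigr).
\]
Hence
\begin{equation}\label{eq:Jgen}
J\text{ is the $\sh$-ideal generated by }\Eder\text{ and }\delta(\Hz,\Hz).
\end{equation}

\subsection*{Double ideals}

A \emph{double ideal} is a graded subspace $K\subset\Hz$ that is an ideal for both products. For example, $J$ is a double ideal. In this subsection, $K$ is a double ideal containing $\Eder$ and $A=\Hz/K$. The space $A$ has two products, which may differ. We denote a word and its class in $A$ by the same symbol, and put $\zeta_k=(k)$. The series
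\[
\Phi_A=\sum_w\reg(w)\,w\in A\langle\langle X\rangle\rangle
\]
is normalized, and it is group-like for $\Delta_\sh$ over $(A,\sh)$. Over $(A,*)$, put
\[
\Gamma(y)=\exp\Bigl(\sum_{n\ge2}\frac{(-1)^{n-1}}{n}\zeta_ny^n\Bigr),\qquad
s(y)=y\,\Gamma(y)\Gamma(-y)=y-\zeta_2y^3+(2,2)y^5+\cdots .
\]

\begin{lem}[cf.\ {\cite[Theorem~2]{IKZ}}]\label{lem:reg}
Over $(A,*)$, the series $\Phi_{A,*}=\Gamma(y)\pi_Y(\Phi_A)$ is group-like for $\Delta_*$.
\end{lem}

\begin{proof}
Let $G$ be the generating series of the $*$-homomorphism $\QY\to A$ that extends the projection and kills $y$. It is group-like, and $\varepsilon_T(G)=\Gamma(T)$ by Newton's identities. Hence
\[
C_T\bigl(\Gamma(y)^{-1}G\bigr)=\Gamma(T+y)^{-1}\Gamma(T)G .
\]
The coefficient of an admissible word $v$ in this series is $v$. By \eqref{eq:CT}, $\Gamma(y)^{-1}G$ sends $v$ to $v$, and sends $y^j*v$ to $0$ for $j\ge1$. The same is true of $\pi_Y(\Phi_A)$, so the two series are equal.
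\end{proof}

\begin{lem}\label{lem:low}
In $A$, we have
\begin{gather*}
(2,1)=(3),\qquad(2,1,1)=(3,1)+(2,2)=(4),\\
(2,1,1,1)=(4,1)+(3,2)+(2,3)=(5),\\
(3,1,1)=(4,1),\qquad(2,2,1)=(3,2),\qquad(2,1,2)=(2,3).
\end{gather*}
In particular, $\dim A_n\le1,1,2,3$ for $n=2,3,4,5$, and $\Phi_A=1+\zeta_2\sigma_2+\zeta_3\sigma_3+\cdots$, where $\sigma_2=[x,y]$ and $\sigma_3=[z,\sigma_2]$.
\end{lem}

\begin{proof}
The first line consists of Hoffman's relations. In weight $5$, Hoffman's relations are
\begin{align*}
(5)&=(4,1)+(3,2)+(2,3),&(4,1)+(3,2)&=(3,1,1)+(2,2,1),\\
(2,1,1,1)&=(3,1,1)+(2,2,1)+(2,1,2),&(3,2)+(2,3)&=(2,1,2)+(2,2,1).
\end{align*}
Moreover, $\reg(y^2*(3))=(3,1,1)+(2,2,1)+(2,1,2)-(4,1)-(3,2)-(2,3)$. These five relations give the rest.
\end{proof}

We record the products in weights $4$ and $5$:
\begin{equation}\label{eq:products}
\begin{aligned}
\zeta_2\sh\zeta_2&=4(3,1)+2(2,2),&\zeta_2*\zeta_2&=(3,1)+3(2,2),\\
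\zeta_2\sh\zeta_3&=(5)+5(4,1)+2(3,2),&\zeta_2*\zeta_3&=2(5)-(4,1).
\end{aligned}
\end{equation}

\subsection*{The double shuffle algebra}

On $\Zf=\Hz/J$ the two products agree. The linear forms on $\Zf$ of weight at least $3$ that vanish on products make up Racinet's Lie algebra $\dmr_0$. They are Lie elements. We use the following known facts.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item (Ecalle, Racinet; see \cite[Theorem~I]{Racinet} and \cite{BCK}.) The algebra $\Zf$ is a polynomial algebra on $\zeta_2$ and on homogeneous elements dual to a basis of $\dmr_0$.
\item (See \cite{ENR}.) The dimension of $\dmr_0$ in weights $3,4,5,6$ is $1,0,1,0$.
\item (Euler's formula; see \cite[Theorem~1]{GKZ} and \cite{BCK}.) Put $R=\Zf[\mu]/(\mu^2+24\zeta_2)$. Over $R$, we have $s(y)=(e^{\mu y/2}-e^{-\mu y/2})/\mu$.
\end{enumerate}
\end{thm}

By (1), $R$ is again a polynomial algebra. We give $\mu$ the weight $1$.

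\section{A second solution of the derivation relations}\label{sec:model}

In this section, we construct a quotient of $\Hz$ in which the derivation relations hold but the two products differ. We work over $R$, and write $\Phi$ and $\Phi_*$ for the series attached to $\Zf$.

\subsection*{Auxiliary series}

\begin{lem}\label{lem:Theta}
The series $\Theta=\Gamma(y)\,\Phi e^{\mu x}\Phi^{-1}y\,\Gamma(-y)e^{-\mu y/2}$ is primitive for $\Delta_*$.
\end{lem}

\begin{proof}
Write $\Phi=\sum_n\Phi_{(n)}x^n$, with each $\Phi_{(n)}$ a series in $Y$. From $\partial_x\Phi=0$ we get $D\Phi_{(n)}=-(n+1)\Phi_{(n+1)}$. Therefore
\[
U(t):=\Gamma(y)\sum_{n\ge0}\Phi_{(n)}t^n=e^{-tD}\Phi_*
\]
is group-like over $R[[t]]$, and $\cM:=U(t)\,\cY(t)\,\iota(U(-t))$ is group-like over $R((t))$. Since $\Phi^{-1}y=S_X(\Phi)y=\sum_n(-x)^ny\,\iota(\Phi_{(n)})$, we have
\begin{equation}\label{eq:res}
\Res_{t=0}t^j\cM\,dt=\Gamma(y)\,\Phi x^j\Phi^{-1}y\,\Gamma(-y)\qquad(j\ge0).
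\end{equation}
For $j=0$, the right hand side is $s(y)$.

The coefficient of $y$ in $\cM$ is
\[
\Psi=\frac1t-2\sum_{j\ge1}\zeta_{2j}t^{2j-1}=\frac{s'(t)}{s(t)}=\frac\mu2\coth\frac{\mu t}2 .
\]
The coefficient of $T$ in $C_T$ is an operator that sends $\cM$ to $\Psi\cM$ and acts as $d/dy$ on power series in $y$. Applying it repeatedly to \eqref{eq:res} with $j=0$, we obtain
\begin{equation}\label{eq:res2}
\Res_{t=0}p(\Psi)\cM\,dt=p(d/dy)\,s(y)
\end{equation}
for every polynomial $p$ over $R$.

We have $R((t))=R((\Psi^{-1}))$ and $d\Psi=-(\Psi^2-\mu^2/4)\,dt$. So $\Res_{t=0}F\,dt$ is the coefficient of $\Psi^{-1}$ in $F/(\Psi^2-\mu^2/4)$. Taking $p=\Psi^j(\Psi^2-\mu^2/4)$ in \eqref{eq:res2} for all $j\ge0$, we see that $\cM=P(\Psi)$, where the coefficient of each word in $P$ is a polynomial. Taking $p=\Psi+\mu/2$, we get $P(\mu/2)=e^{\mu y/2}$. Finally, $e^{\mu t}=(\Psi+\mu/2)/(\Psi-\mu/2)$, so that
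\[
\Res_{t=0}e^{\mu t}\cM\,dt=\frac{dP}{d\Psi}(\mu/2).
\]
By \eqref{eq:res}, $\Theta$ is the value of $(dP/d\Psi)P^{-1}$ at $\mu/2$. It is primitive because $P$ is group-like.
\end{proof}

The series
\[
\Phi'=e^{-\mu y}\,\Phi e^{\mu x}\Phi^{-1}e^{\mu y}\Phi\,e^{-\mu x}
\]
is group-like for $\Delta_\sh$ and has no linear term. For $v\in\Hz$, put $\nabla v=\Phi'(v)-\Phi(v)\in R$.

\begin{prop}\label{prop:nabla}
\begin{enumerate}
\item $\nabla(v*w)=\Phi(v)\nabla w+\Phi(w)\nabla v$.
\item $\nabla(v\sh w)=\Phi(v)\nabla w+\Phi(w)\nabla v+\nabla v\,\nabla w$.
\item $\nabla$ vanishes on $\Eder$.
\item $\nabla(\Hz)\subset\mu^2R$, $\nabla y_2=\mu^2$ and $\nabla y_3=\mu^3/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (2) holds because $\Phi$ and $\Phi'$ are group-like for $\Delta_\sh$. Put $\Theta'=e^{-\mu y}\Theta e^{\mu y}$, which is primitive by Lemma~\ref{lem:Theta}. Writing $e^{\mu y}=1+\mu s(y)e^{\mu y/2}$ in the middle of $\Phi'$, we find
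\[
\pi_Y(\Phi')=\Gamma(y)^{-1}\bigl(e^{-\mu y}+\mu\Theta'\bigr)\Phi_* .
\]
Hence $\nabla v=\mu\langle\Theta'\Phi_*\mid v\rangle$ for admissible $v$, and (1) follows.

Next, $\mu\,\varepsilon_T(\Theta')=\mu s(T)e^{-\mu T/2}=1-e^{-\mu T}$. Therefore
\[
C_T\pi_Y(\Phi')=\Gamma(T+y)^{-1}\Gamma(T)\bigl(e^{-\mu(T+y)}+1-e^{-\mu T}+\mu\Theta'\bigr)\Phi_* .
\]
The coefficient of an admissible $v$ in this series is $\Phi(v)+\nabla v$, which is independent of $T$. Since $\Phi'$ is normalized, \eqref{eq:CT} shows that $\Phi'$ kills $\Eder$. This gives (3).

On admissible words, $\Phi'$ agrees with $\Phi e^{\mu x}\Phi^{-1}e^{\mu y}\Phi$. Expand the two exponentials. The terms of order at most one are $\Phi+\mu(\Phi x+y\Phi)$, and $\Phi x+y\Phi$ has no admissible word. In weight at most $3$, the remaining terms are those of $e^{\mu x}e^{\mu y}$. This gives (4).
\end{proof}

\subsection*{The algebra $\cA$}

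Let $\chi:\Hz\to\Zf\oplus R$ be the map $v\mapsto(\Phi(v),\nabla v)$. By Proposition~\ref{prop:nabla}, $\ker\chi$ is a double ideal containing $\Eder$. Put
\[
\cA=\Hz/\ker\chi,\qquad e_4=\delta(y_2,y_2),\qquad e_5=\delta(y_2,y_3).
\]
Let $\fl$ be the graded space of linear forms on $\cA$ of positive weight that vanish on all $\sh$-products of two elements of positive weight. It contains $\fp:=\Q\sigma_2\oplus\dmr_0$.

\begin{prop}\label{prop:A}
\begin{enumerate}
\item We have $(\cA,*)\cong\Zf[e_4,e_5]/(e_4,e_5)^2$. In particular, $\dim\cA_n=1,1,2,3$ for $n=2,3,4,5$.
\item In $\cA$, we have $\delta(u,v*w)=\delta(u,v)*w+\delta(u,w)*v$.
\item We have $\fl_n=\fp_n$ for $n\ne4,5$. For $n=4,5$, an element of $\fl_n$ lies in $\fp$ if and only if it kills $e_n$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition~\ref{prop:nabla} gives
\[
\chi(\delta(u,v))=(0,\nabla u\,\nabla v),
\]
and (2) follows. Let $I\subset0\oplus R$ be the image of $J$. On $I$, the operator $w*$ is multiplication by $\Phi(w)$, and $w\sh$ is multiplication by $\Phi'(w)$. By \eqref{eq:Jgen}, $I\subset\mu^4R$. On the other hand, $I$ is a $\Zf$-module containing $\chi(e_4)=\mu^4$ and $\chi(e_5)=\mu^5/2$. So $I=\mu^4R$, which is free over $\Zf$ on $e_4$ and $e_5$. As $I*I=0$ and $\cA/I=\Zf$ is a polynomial algebra, we obtain (1).

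Let $\mathfrak a\subset R$ be the ideal generated by the $\Phi'(w)$ with $w$ of positive weight. It contains $\Phi'(y_2)=\frac{23}{24}\mu^2$, and hence all these $\Phi(w)$. So $R/\mathfrak a$ is spanned by $1$ and $\mu$. Every element of $\mu^4\mathfrak a$ is a sum of $\sh$-products. Thus an element of $\fl$ kills $I$ as soon as it kills $e_4$ and $e_5$, which proves (3).
\end{proof}

\section{The question, main theorems, and consequences}

\subsection*{The question}

The discussion in the introduction amounts to the following.

\begin{qu}\label{qu}
Is every lifted relation a linear combination of extended double shuffle relations? In other words, is $E$ an ideal of $\Hz$?
\end{qu}

\subsection*{Main Theorems}

\begin{thm}[$=$ Main Theorems~\ref{mt:1} and~\ref{mt:2}]\label{thm:main}
\begin{enumerate}
\item We have $E=J$. In particular, the answer to Question~\ref{qu} is positive for both products.
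\item We have $\Hz/\Kder=\cA$, so this quotient is described by Proposition~\ref{prop:A}.
\end{enumerate}
\end{thm}

\begin{cor}
We have
\[
\sum_{n\ge0}\dim(\Hz/E)_n\,t^n=\frac1{1-t^2}\prod_{n\ge3}(1-t^n)^{-\dim(\dmr_0)_n}.
\]
For $n\le29$, the dimension of $(\Hz/E)_n$ is the coefficient of $t^n$ in $1/(1-t^2-t^3)$.
\end{cor}

\begin{proof}
The formula follows from Theorem~\ref{thm:main}~(1) and Theorem~\ref{thm:known}~(1). By the computation of Naef and Willwacher \cite{NW}, in weights up to $29$ the Lie algebra $\dmr_0$ has the dimensions of the free Lie algebra with one generator in each odd weight at least $3$.
\end{proof}

\begin{rmk}
Every identity proved in $\Zf$ is now a linear combination of the elements \eqref{eq:eds} of its own weight. This applies to the harmonically regularized double shuffle relations \cite[Theorem~2]{IKZ} and to the integral-series identity of Kaneko and Yamamoto \cite{KY}. It also shows that the two questions on duality recalled in the introduction have the same answer.
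\end{rmk}

\section{A proof of Theorem~\ref{thm:main}}

Both parts rest on the following proposition.

\begin{prop}\label{prop:key}
We have $\Kder=\ker\chi$.
\end{prop}

We already know that $\Kder\subset\ker\chi$. For the converse, we take a linear form of lowest weight that separates the two spaces. We show that, after a correction, it kills all harmonic products, and then that it kills all shuffle products. Throughout this section, $A=\Hz/\Kder$. By Lemma~\ref{lem:low} and Proposition~\ref{prop:A}, the surjection $A\to\cA$ is bijective in weights at most $5$.

\subsection*{Some operations}

Let $\omega$ be the anti-automorphism of $\QX$ that exchanges $x$ and $z$, and write $\tl F=\omega(F)$. Then $\tl y=-y$ and $\tl\sigma_2=\sigma_2$. Put
\[
\cN=\QX\big/\bigl(z\QX+\QX x\bigr),
\]
and write $\equiv$ for equality in $\cN$. A basis of $\cN$ consists of $1$ and the words in $x,z$ that begin with $x$ and end with $z$. In particular, $y\equiv0$, and normalized elements inject into $\cN$. Both $\Delta_\sh$ and $\omega$ descend to $\cN$, and they commute. We call an element \emph{even} or \emph{odd} if $\omega$ acts on it by $1$ or $-1$.

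\begin{lem}\label{lem:antipode}
Over $(A,*)$, we have $\tl\Phi_A\,s(y)\,\Phi_A\equiv0$.
\end{lem}

\begin{proof}
By \eqref{eq:Sstar}, $S_*(wy)=-\tl wy$. Hence $y\,S_*(\pi_YF)-\tl Fy\in z\QX$ for every $F$, as one checks for $F=1$, $F=wx$ and $F=wy$. By Lemma~\ref{lem:reg},
\[
S_*(\pi_Y\Phi_A)\,\Gamma(-y)\Gamma(y)\,\pi_Y\Phi_A=1.
\]
Multiply by $y$ on the left and pass to $\cN$.
\end{proof}

For $p\in\fl$, let $a_\pm(p)$ be the even and odd parts of $p$ in $\cN$, and let $b_\pm(p)$ be those of $yp$.

\begin{lem}\label{lem:dmr}
On $\dmr_0$, the map $b_-$ is zero, and the maps $a_+$, $a_-$ and $b_+$ are injective.
\end{lem}

\begin{proof}
Let $\psi\in\dmr_0$ have weight $n$. Applying $\psi$ to Lemma~\ref{lem:antipode} gives $y\psi+\tl\psi y\equiv c\,y^{n+1}$ for some $c\in\Q$. The left hand side is primitive in $\cN$, because $\psi$ is a Lie element and $y\equiv0$. The element $y^{n+1}$ is not primitive, because $n\ge3$. So $c=0$ and
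\begin{equation}\label{eq:comm}
y\psi+\tl\psi y\equiv0,
\end{equation}
that is, $b_-(\psi)=0$.

For any $F$, the class of $yF\equiv xF$ determines the coefficients in $F$ of all words that end with $z$. So a normalized $F$ of positive weight with $xF\equiv0$ is zero. In particular, $b_+$ is injective.

Suppose that $a_+(\psi)=0$ or $a_-(\psi)=0$. Then $\tl\psi=\pm\psi$ in $\QX$, as both sides are normalized, and \eqref{eq:comm} becomes $x\psi\mp\psi z\equiv0$. If $\psi\ne0$, its component $F$ of lowest degree in $z$ is normalized and satisfies $xF\equiv0$. This is a contradiction.
\end{proof}

\subsection*{Auxiliary functions}

Let $\cF$ be the graded dual of $\cN$. It is a commutative algebra on which $\omega$ acts by an automorphism. For a word $w$ in $x,z$, let $\{w\}$ be the function that takes the coefficient of $w$. For $f\in\cF$, put
\[
\bar f=f(\Phi_A)\in A,\qquad\ell(f)=f(y\Phi_A)\in A .
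\]
\emph{From now on, juxtaposition of elements of $A$ means their shuffle product.} Since $\Phi_A$ is group-like and $y$ is primitive,
\begin{equation}\label{eq:leibniz}
\overline{fg}=\bar f\,\bar g,\qquad\ell(fg)=\ell(f)\,\bar g+\bar f\,\ell(g).
\end{equation}
Since $\omega(Fy^jG)=-\tl Gy^j\tl F$ for odd $j$, we also have
\begin{equation}\label{eq:mirror}
f(\tl Gy^j\tl F)=f(Fy^jG)\qquad(f\text{ odd},\ j\text{ odd}).
\end{equation}

\begin{lem}\label{lem:table}
The functions $h$ below are even, the functions $g$ are odd, and they have the values shown. Entries that we do not need are left blank.
\[
\begin{array}{l|c|c}
f&\bar f&\ell(f)\\\hline
h_2=-\{xz\}&\zeta_2&0\\
h_3=\{xz^2\}+\{x^2z\}&\zeta_3&-\zeta_2\\
h_4=\{x^3z\}+\{xz^3\}&(3,1)-3(4)&0\\
h_4'=\{x^2z^2\}+\frac12h_4&&\zeta_3\\
h_5=\{x^4z\}+\{xz^4\}&(5)&\\
h_5'=\sum_{w\in\{x,z\}^3}\{xwz\}&(4,1)&-(4)\\\hline
g_3=\{xz^2\}-\{x^2z\}&\zeta_3&\zeta_2\\
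g_4=\{x^3z\}-\{xz^3\}&-(2,2)&0\\
g_5=\{x^4z\}-\{xz^4\}&-(5)&(3,1)-2(4)\\
g_5'=\{x^3z^2\}-\{x^2z^3\}&0&-(2,2)\\
g_5''=3g_5+2\{x^2zxz\}-2\{xzxz^2\}+\{xzx^2z\}-\{xz^2xz\}&&0\\
g_6=\{x^4z^2\}-\{x^2z^4\}&&\zeta_2*\zeta_3\\
g_6'=\{xzx^3z\}-\{xz^3xz\}&&0
\end{array}
\]
Moreover,
\begin{gather*}
h_2(y^2)=1,\quad g_3(y^3)=g_5'(y^5)=2,\quad h_3(y^3)=h_4'(y^4)=g_5''(y^5)=0,\\
h_4(\sigma_2^2)=h_4(y\sigma_3)=0,\quad h_4(y^2\sigma_2)=-1,\quad g_6'(y^3\sigma_3)=g_6'(\sigma_2y\sigma_3)=2,\\
g_5''(y^3\sigma_2)=1,\quad g_5''(\sigma_2y\sigma_2)=2,\quad g_5''(\sigma_2\sigma_3)=0.
\end{gather*}
\end{lem}

\begin{proof}
We have $\sigma_2=zx-xz$ and $\sigma_3=z^2x-2zxz+xz^2$. The last three lines of the lemma are read off from
\begin{gather*}
y^d\equiv-x(x-z)^{d-2}z,\qquad y^j\sigma_2\equiv-x(x-z)^{j-1}xz,\qquad\sigma_2y^j\sigma_2\equiv xz(x-z)^jxz,\\
y^j\sigma_3\equiv x(x-z)^{j-1}(xz^2-2zxz),\qquad\sigma_2y^j\sigma_3\equiv-xz(x-z)^j(xz^2-2zxz).
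\end{gather*}

The value $\{w\}(\Phi_A)$ is obtained from $w$ by substituting $x\mapsto x+y$, $z\mapsto-y$ and applying $\reg$. Also $\ell(\{xw\})=\{w\}(\Phi_A)$. By Lemma~\ref{lem:low}, the values on $\Phi_A$ are
\begin{gather*}
\{xz\}\mapsto-\zeta_2,\qquad\{x^2z\}\mapsto0,\qquad\{xz^2\}\mapsto\zeta_3,\\
\{x^3z\},\{x^2z^2\}\mapsto(3,1)-2(4),\qquad\{xz^3\}\mapsto-(4),\\
\{x^4z\}\mapsto0,\qquad\{x^3z^2\},\{x^2z^3\}\mapsto3(5)-(4,1),\qquad\{xz^4\}\mapsto(5),
\end{gather*}
and $\{z^j\}\mapsto0$. For $h_5'$, the substitution gives $\bar h_5'=-(5)-\reg(1,4)=(4,1)$ and $\ell(h_5')=-(4)$. This accounts for all rows except $g_5''$ and $g_6'$.

For those, take the parts of weights $5$ and $6$ in Lemma~\ref{lem:antipode} and use \eqref{eq:mirror}. For odd $f$ of weight $5$ with $f(y^5)=0$, and for odd $f$ of weight $6$, we get respectively
\[
\ell(f)=f\bigl(y^3\sigma_2-\tfrac12\sigma_2y\sigma_2\bigr)\,\zeta_2*\zeta_2,\qquad
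\ell(f)=f(y^3\sigma_3-\sigma_2y\sigma_3)\,\zeta_2*\zeta_3 .
\]
These vanish for $g_5''$ and $g_6'$.
\end{proof}

\begin{lem}\label{lem:inj}
The map $a_+$ is injective on $\fl$. For $r\ge1$, the map
\[
B_r=\sum_{i=1}^ra_+^{\otimes(i-1)}\otimes b_+\otimes a_+^{\otimes(r-i)}
\]
is injective on $\fp^{\otimes r}$.
\end{lem}

\begin{proof}
Outside weights $2$, $4$ and $5$, the first assertion follows from Lemma~\ref{lem:dmr} and Proposition~\ref{prop:A}~(3). For the remaining weights, note that $h(p)=p(\bar h)$. The element $\bar h_2$ spans $\cA_2$. By \eqref{eq:products}, $\bar h_4$ and $\zeta_2^2$ span $\cA_4$, while $\bar h_5$, $\bar h_5'$ and $\zeta_2\zeta_3$ span $\cA_5$. So an element of $\fl$ of one of these weights that is killed by all even functions is zero.

The map $b_+$ is injective on $\fp$, by Lemma~\ref{lem:dmr} and because $h_3(y\sigma_2)=-1$. Given a nonzero tensor, let $(n_1,\dots,n_r)$ be the lexicographically largest list of weights occurring in it. The component of its image with weights $(n_1+1,n_2,\dots,n_r)$ comes from the term $i=1$ alone, and so it is nonzero.
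\end{proof}

\subsection*{Harmonic products}

Suppose that Proposition~\ref{prop:key} is false. Let $m\ge6$ be the lowest weight in which $A\to\cA$ is not injective, and let $\lambda$ be a linear form on $A_m$ that does not factor through $\cA$. We may add to $\lambda$ any linear form on $\cA_m$.

Choose homogeneous elements of $\Hz$ whose classes are polynomial generators of $\Zf$. Consider the $*$-monomials in these elements and in $e_4,e_5$, and call a monomial \emph{reduced} if its total degree in $e_4,e_5$ is at most $1$. The reduced monomials form a basis of $\cA$, so we may assume that $\lambda$ kills them. Let $q_4,q_5$ be the elements of the dual basis that correspond to $e_4,e_5$, and put $q_i=0$ for $i\ne4,5$. Every product $e_i*e_j$ of weight less than $m$ vanishes in $A$. Hence there is an $\alpha\in\Q$ such that
\begin{equation}\label{eq:alpha}
\lambda(v*w)=\alpha\sum_{i+j=m}q_i(v)q_j(w)
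\end{equation}
for all $v,w\in A$ of positive weight. We take $\alpha=0$ unless $m\in\{8,9,10\}$.

The forms $q_i$ kill $*$-products. So $q_4(\zeta_2^2)=q_5(\zeta_2\zeta_3)=1$, and $q_4((2,2))=-\frac1{10}$ by \eqref{eq:products}. As normalized elements, they have the reduced coproducts
\begin{equation}\label{eq:dq}
\tl\Delta_\sh(q_4)=\sigma_2\otimes\sigma_2,\qquad\tl\Delta_\sh(q_5)=\sigma_2\otimes\sigma_3+\sigma_3\otimes\sigma_2 .
\end{equation}

\begin{lem}\label{lem:harmonic}
We have $\alpha=0$. Moreover, $\lambda(\ell(f))=0$ for every odd $f\in\cF$ of weight $m+1$ with $f(y^{m+1})=0$.
\end{lem}

\begin{proof}
Apply $\lambda$ and such an $f$ to Lemma~\ref{lem:antipode}. By \eqref{eq:alpha}, $\lambda$ kills all $*$-products of three elements of positive weight. Using \eqref{eq:mirror}, we obtain
\begin{equation}\label{eq:syzygy}
2\lambda(\ell(f))+\alpha f(N)=0,\qquad N=\sum_{i+j=m}\tl q_i\,y\,q_j-\frac15\,y^5q_{m-4}.
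\end{equation}
It remains to find, for $m=8,9,10$, such an $f$ with $\ell(f)=0$ and $f(N)\ne0$.

We take $f=hg$ with $h$ even, $g$ odd and $\ell(h)=\ell(g)=0$. Then $\ell(f)=0$ and $f(N)=(h\otimes g)\Delta_\sh(N)$, and we expand $\Delta_\sh(N)$ by \eqref{eq:dq}. Both $h$ and $g$ kill $yq_i$ and $\tl q_iy$. In each case below $g(y^d)=0$, where $d$ is the weight of $g$; hence $f(y^{m+1})=0$.

\emph{The case $m=8$.} Take $f=h_4g_5''$. The components of weights $(4,5)$ in $\Delta_\sh(\tl q_4yq_4)$ and $\Delta_\sh(y^5q_4)$ are
\begin{gather*}
\tl q_4\otimes yq_4+q_4\otimes\tl q_4y+\sigma_2^2\otimes\sigma_2y\sigma_2,\\
q_4\otimes y^5+5y^4\otimes yq_4+10\,y^2\sigma_2\otimes y^3\sigma_2 .
\end{gather*}
By Lemma~\ref{lem:table}, only the last term contributes, and $f(N)=2$.

\emph{The case $m=9$.} Take $f=h_4g_6'$. By \eqref{eq:mirror}, $f(\tl q_5yq_4)=f(\tl q_4yq_5)$. The components of weights $(4,6)$ in $\Delta_\sh(\tl q_4yq_5)$ and $\Delta_\sh(y^5q_5)$ are
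\begin{gather*}
\tl q_4\otimes yq_5+\sigma_2^2\otimes\sigma_2y\sigma_3+y\sigma_3\otimes\tl q_4\sigma_2,\\
5y^4\otimes yq_5+5\,y\sigma_3\otimes y^4\sigma_2+10\,y^2\sigma_2\otimes y^3\sigma_3 .
\end{gather*}
Again only the last term contributes, and $f(N)=4$.

\emph{The case $m=10$.} Take $f=hg_5''$ with $h=h_3^2+2h_2h_4'$. Then $\ell(h)=0$ by \eqref{eq:leibniz}. The component of weights $(6,5)$ in $\Delta_\sh(\tl q_5yq_5)$ is
\[
\tl q_5y\otimes q_5+yq_5\otimes\tl q_5+\tl\sigma_3y\sigma_2\otimes\sigma_2\sigma_3+\sigma_2y\sigma_3\otimes\tl\sigma_3\sigma_2+\tl\sigma_3\sigma_3\otimes\sigma_2y\sigma_2 .
\]
We have $g_5''(\tl\sigma_3\sigma_2)=-g_5''(\sigma_2\sigma_3)=0$ and $h(\tl\sigma_3\sigma_3)=2h_3(\tl\sigma_3)h_3(\sigma_3)=2$. Hence $f(N)=4$.
\end{proof}

\subsection*{Shuffle products}

Let $\fm$ be the ideal of $(A,\sh)$ consisting of the elements of positive weight. Suppose that $\lambda$ does not kill $\fm^2$, and let $k\ge2$ be the largest integer with $\lambda(\fm^k)\ne0$. The form $(v_1,\dots,v_k)\mapsto\lambda(v_1\cdots v_k)$ is defined on $\fm/\fm^2$ and involves only weights less than $m$. It is therefore a nonzero symmetric tensor $\lambda_k\in\fl^{\otimes k}$, namely the $(k-1)$-fold reduced shuffle coproduct of $\lambda$.

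\begin{lem}\label{lem:symbol}
The tensor $\lambda_k$ lies in $(\Q\sigma_2\oplus\Q\sigma_3)^{\otimes k}$.
\end{lem}

\begin{proof}
Let $f_1$ be odd of weight $d\ge4$, let $f_2,\dots,f_k$ be even of positive weights, and assume that the total weight is $m+1$. We claim that $\lambda(\ell(f_1\cdots f_k))=0$. If $f_1(y^d)=0$, this is Lemma~\ref{lem:harmonic}. Otherwise $d$ is odd, and we subtract from $f_1$ a multiple of $h_2^{(d-3)/2}g_3$ so that the result kills $y^d$. By \eqref{eq:leibniz}, this changes $\ell(f_1\cdots f_k)$ by an element of $\fm^{k+1}$. The claim follows.

By \eqref{eq:leibniz} again, the claim says that
\begin{equation}\label{eq:symbol}
\bigl(a_-\otimes B_{k-1}+b_-\otimes a_+^{\otimes(k-1)}\bigr)\lambda_k
\end{equation}
has no component whose first factor has weight at least $4$.

Apply $g_6$ to the first factor of \eqref{eq:symbol}. The first term does not contribute, since $\fl_6=0$. For $p\in\fl_5$, we have $g_6(yp)=p(\zeta_2*\zeta_3)=-p(e_5)$. As $a_+$ is injective on $\fl$, the first factor of $\lambda_k$ kills $e_5$.

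Apply $g_5'$ to the first factor of \eqref{eq:symbol}. The first term does not contribute, since $\bar g_5'=0$. For $p\in\fl_4$, we have $g_5'(yp)=-p((2,2))$, which is nonzero for $p\ne0$ by \eqref{eq:products}. So the first factor of $\lambda_k$ has no component of weight $4$.

By symmetry and Proposition~\ref{prop:A}~(3), we now have $\lambda_k\in\fp^{\otimes k}$. Since $b_-$ vanishes on $\dmr_0$, the second term of \eqref{eq:symbol} has no component with first factor of weight at least $4$. The same is then true of $(a_-\otimes B_{k-1})\lambda_k$. By Lemmas~\ref{lem:dmr} and~\ref{lem:inj}, the first factor of $\lambda_k$ has weight at most $3$. The assertion follows by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
If $\lambda$ does not kill $\fm^2$, then by Lemma~\ref{lem:symbol} there are $i,j\ge0$ with
\[
i+j=k,\qquad2i+3j=m,\qquad\lambda(\zeta_2^i\zeta_3^j)\ne0 .
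\]
We contradict this with Lemma~\ref{lem:harmonic}. Each $f$ below is odd of weight $m+1$ and kills $y^{m+1}$, and $\ell(f)$ is computed from \eqref{eq:leibniz} and Lemma~\ref{lem:table}. Since $m\ge6$, there are four cases.

\emph{The case $j\ge2$, $i\ge1$.} For $f=h_2^{i-1}h_3^jg_3$, we have $\ell(f)=(1-j)\zeta_2^i\zeta_3^j$.

\emph{The case $j\ge2$, $i=0$.} For $f=h_4'h_3^{j-2}g_3$, we have
\[
\ell(f)=\zeta_3^j+(3-j)\,\bar h_4'\,\zeta_2\zeta_3^{j-2}.
\]
The second term is a product of $k$ factors, one of which has weight $4$. So $\lambda$ kills it by Lemma~\ref{lem:symbol}.

\emph{The case $j=0$, $i\ge3$.} For $f=h_2^{i-3}h_3g_4$ and $f=h_2^{i-2}(h_2g_3-10g_5')$, we get
\[
\ell(f)=\zeta_2^{i-2}\,(2,2)\qquad\text{and}\qquad\ell(f)=\zeta_2^i+10\,\zeta_2^{i-2}\,(2,2).
\]
The second $f$ kills $y^{m+1}$ because $(h_2g_3)(y^5)=20=10g_5'(y^5)$.

\emph{The case $j=1$, $i\ge2$.} Here $y^{m+1}$ is even, so every odd function kills it. Take for $f$ the products of $h_2^{i-2}$ with $h_3g_5'$, $h_3g_5$, $g_3h_5'$ and $h_2g_6$. We find that $\lambda$ kills $\zeta_2^{i-2}$ times each of
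\[
\zeta_3\,(2,2),\qquad\zeta_2\,(5)+\zeta_3\bigl((3,1)-2(4)\bigr),\qquad\zeta_2\,(4,1)-\zeta_3\,(4),\qquad\zeta_2\bigl(2(5)-(4,1)\bigr).
\]
Modulo these four elements, we have $\zeta_3\,(3,1)=\zeta_3\,(4)$ and
\[
\zeta_2\,(5)=\zeta_3\,(4)=\zeta_2\,(4,1)=2\zeta_2\,(5).
\]
So all these terms vanish, and so does $\zeta_2^2\zeta_3=\zeta_3\bigl(4(3,1)+2(2,2)\bigr)$.

In every case $\lambda(\zeta_2^i\zeta_3^j)=0$, a contradiction. Hence $\lambda$ kills all shuffle products of two elements of positive weight. By \eqref{eq:alpha} and Lemma~\ref{lem:harmonic}, it kills the harmonic products too. By \eqref{eq:Jgen}, it kills $J$. So $\lambda$ factors through $\Zf$, and hence through $\cA$, contrary to its choice.
\end{proof}

\subsection*{Conclusion}

Part (2) of Theorem~\ref{thm:main} is Proposition~\ref{prop:key}. To prove part (1), let $Z$ be a homogeneous linear form on $\Hz$ that kills $E$. We must show that $Z$ kills $J$. Put
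\[
K=\{a\in\Hz\mid Z(a\sh b)=0\text{ for all }b\in\Hz\}\subset\ker Z .
\]
Since $Z(a\sh b)=Z(a*b)$ on $\Hz$, the space $K$ is a double ideal. For $j\ge1$ and $v,b\in\Hz$, we have
\[
Z\bigl(\reg(y^j*v)\sh b\bigr)=Z\bigl(\reg((y^j*v)\sh b)\bigr)=Z\bigl(\reg(y^j*(v*b))\bigr)=0 .
\]
So $\Eder\subset K$, and $Z$ factors through $\cA$ by Proposition~\ref{prop:key}.

The trilinear form
\[
\beta(u,v,w):=Z(\delta(u,v)*w)=Z(\delta(u,v)\sh w)=Z(u\sh v\sh w)-Z(u*v*w)
\]
is symmetric. Applying $Z$ to Proposition~\ref{prop:A}~(2), we obtain
\[
0=Z(\delta(u,v*w))=\beta(u,v,w)+\beta(u,w,v)=2\beta(u,v,w).
\]
Thus $\delta(\Hz,\Hz)\subset K$. By \eqref{eq:Jgen}, $J\subset K\subset\ker Z$. This proves $E=J$ and completes the proof of Theorem~\ref{thm:main}.

\end{document}
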